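\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage{theorem}

\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ddb}{i\partial\bar\partial}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily} \newtheorem{rmk}[thm]{Remark}}

\begin{document}

\title{\textbf{Holomorphic Forms along Transcendental Leaves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holomorphic forms on a projective manifold are closed, and they satisfy the vanishing theorems of Bogomolov--Sommese and Akizuki--Nakano. We study whether this remains true for forms defined only along the leaves of a foliation. The classical proofs integrate by parts, so they apply when the leaves are algebraic or when there is a suitable invariant transverse measure. We remove these hypotheses for foliations of \emph{transcendental rank one}. For such a foliation, with arbitrary singularities, every holomorphic form along the leaves is closed, and a line bundle of $p$-forms has Kodaira dimension at most $p$ along the leaves. Akizuki--Nakano vanishing holds when the foliation is the pull-back of a regular foliation by curves under a smooth morphism. The main tool is a pointwise theorem of the fixed part: a bounded holomorphic section of a system of Hodge bundles is, at a general point, parallel in every direction in which the Higgs field annihilates it. In higher transcendental rank we obtain only a partial range of vanishing, and we show by an example that positivity along the leaves is no longer enough.
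\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Three basic theorems govern holomorphic forms on a complex projective manifold $X$. Global holomorphic forms are closed. A line bundle contained in $\Omega^p_X$ has Kodaira dimension at most $p$ \cite{bog}. If $A$ is ample, then $H^q(X,\Omega^p_X\otimes A^{-1})=0$ for $p+q<\dim X$ \cite{an}.

Each statement makes sense for a holomorphic foliation $\F$ on $X$, with $\Omega^p_X$ replaced by the sheaf $\Omega^p_\F$ of forms along the leaves and $\dim X$ by the rank of $\F$. If the leaves are algebraic, one applies the classical theorems leaf by leaf. If there is an invariant transverse measure, the associated closed current \cite{su} allows integration by parts on its support. A foliation may have neither, and the problem is whether the theorems survive. This paper answers the question when the leaves are transcendental in a single direction.

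\begin{thm}\label{ti}
Let $\F$ be a possibly singular foliation of rank $r$ on a projective manifold $X$. Assume that $\F$ is the pull-back of a foliation $\HH$ of rank one under a dominant rational map $\pi:X\dashrightarrow M$.
\begin{enumerate}
\item Every global section of $\Omega^p_\F$ is closed, for every $p$.
\item If a line bundle $L$ has a non-zero morphism to $\Omega^p_\F$, then its Kodaira dimension along $\F$ is at most $p$. In particular $L$ is not big if $p<r$.
\item If $\pi$ is a smooth morphism with connected fibers and $\HH$ is regular, then
$$H^q(X,\Omega^p_\F\otimes A^{-1})=0$$
for every ample line bundle $A$ and all $p+q<r$.
\end{enumerate}
\end{thm}

No assumption is made on the dynamics of $\HH$, and in (1) and (2) none is made on the singularities of $\HH$ or $\pi$.

\bigskip
\begin{center}\textbf{Forms along a foliation}\end{center}

A section of $\Omega^p_\F$ is a collection of local holomorphic $p$-forms on $X$ which agree along the leaves (Definition \ref{dforms}). In general it does not come from a global form on $X$.

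In the situation of Theorem \ref{ti}, such a section restricts to a holomorphic form on each smooth fiber of $\pi$. It therefore defines a section $s$ of a Hodge bundle over an open subset of $M$. Since the form extends over the inverse images of the leaves of $\HH$, the Higgs field annihilates $s$ in the direction of $\HH$. Closedness means that the periods of $s$ are constant in that direction. Along an algebraic leaf this is the theorem of the fixed part. Along a transcendental leaf the usual argument shows only that $|s|^2$ is bounded and subharmonic, which gives nothing when the leaf is a disc.

\bigskip
\begin{center}\textbf{A pointwise theorem of the fixed part}\end{center}

We use instead the fact that $s$ is holomorphic in the transverse directions too.

\begin{thm}\label{ti2}
Let $(E,\tau)$ be the system of Hodge bundles of a polarized variation of Hodge structure on a smooth connected quasi-projective variety $U$. Let $s$ be a holomorphic section of $E$ with bounded Hodge norm. At any point where $\tau s:T_U\to E$ has maximal rank,
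$$\tau_\xi s=0\quad\Longrightarrow\quad D_\xi s=0\ \text{ and }\ \tau_\xi^*s=0,$$
where $D$ is the Chern connection. On the set of these points, $\ker(\tau s)$ is integrable.
\end{thm}

The idea is to consider the highest non-zero exterior power of $\tau s$. This is a holomorphic form with values in a bundle whose curvature has no sign. However, the Bochner formula for this form involves the curvature only in the directions of $\ker(\tau s)$. In these directions the relation $\tau\wedge\tau=0$ removes the positive part of the curvature. In this way $s$ itself produces an invariant transverse measure, for the foliation $\ker(\tau s)$, which contains $\HH$.

\bigskip
\begin{center}\textbf{Examples and applications}\end{center}

Parts (1) and (2) of Theorem \ref{ti} apply to every codimension one foliation pulled back from a surface. They also apply to every rank two foliation whose canonical class is not pseudo-effective (Corollary \ref{ctwo}). Theorem \ref{ti2} restricts periods as well: the periods of an abelian differential on a complete family of smooth curves of genus $g$ depend on at most $g$ parameters (Corollary \ref{cper}).

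\bigskip
\begin{center}\textbf{Open questions}\end{center}

We do not settle the problem for arbitrary foliations. Suppose that $\HH$ has rank at least two and that the fibers of $\pi$ have dimension $m$. We then obtain vanishing in total degree at most $m$ (Corollary \ref{cbig} and Theorem \ref{tan}). This is one degree more than the fibers alone give, but less than the expected range $p+q<r$. We have neither a proof nor a counterexample for the remaining degrees, or for closedness. Proposition \ref{pball} shows that a proof of vanishing would have to use positivity transverse to the leaves.

\bigskip
\begin{center}\textbf{Related works}\end{center}

The closest earlier result is Demailly's integrability theorem \cite{dem} for holomorphic forms with values in the dual of a pseudo-effective line bundle. Our Lemma \ref{lb} is a variant of his integration by parts, in which the curvature is controlled only along the kernel of the form.

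When $\tau s$ vanishes identically, Theorem \ref{ti2} is the main step in the theorem of the fixed part of Griffiths and Schmid \cite{gr,sch}. The semi-negativity of the kernel of the Higgs field was developed by Zuo \cite{zuo} and Brunebarbe \cite{bru}. Those results concern sections annihilated in \emph{all} directions. Related curvature formulas for twisted direct images are in \cite{bpw}.

We pass from closedness to vanishing by Bogomolov's covering trick \cite{bog} and by the cyclic covers of Esnault and Viehweg \cite{ev}, used in families as in \cite{vz}. The cohomology of forms along a Pfaff field was studied by Esteves and Kleiman \cite{ek}. Druel, Pereira, Pym and Touzet \cite{dppt} recently extended their results under the hypothesis that there is a closed positive directed current. We know of no earlier form of Theorem \ref{ti} which assumes neither algebraic leaves nor such a current.

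\bigskip
\noindent\textbf{Notations and conventions.}
\begin{itemize}
\item We work over $\C$. Projective manifolds are connected.
\item A \emph{foliation} is a saturated subsheaf $\F\subset T_X$ closed under the Lie bracket. It is \emph{regular} where it is a subbundle.
\item If $\pi:X\dashrightarrow M$ is dominant and $\HH$ is a foliation on $M$, then $\pi^{-1}\HH$ is the foliation which equals $d\pi^{-1}(\pi^*\HH)$ on a dense open set.
\item For a hermitian holomorphic bundle $V$, the Chern connection is $D=D'+\bar\partial$ and its curvature is $\Theta$. We write $\{\cdot,\cdot\}$ for the sesquilinear pairing on $V$-valued forms given by the metric and the wedge product.
\item Tangent vectors are of type $(1,0)$.
\end{itemize}

\section{Definitions and properties}

We first define forms along a foliation, and then list the facts from Hodge theory that we use.

\subsection{Forms along the leaves}

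\begin{df}\label{dforms}
Let $\F$ be a foliation on a projective manifold $X$. The sheaf $\Omega^p_\F$ of \emph{$p$-forms along $\F$} is the image of the restriction map $\Omega^p_X\to(\wedge^p\F)^\vee$.
\end{df}

The sheaf $\Omega^p_\F$ is torsion free, and equals $\wedge^p\F^\vee$ where $\F$ is regular. The kernel of $\Omega^\bullet_X\to\Omega^\bullet_\F$ consists of the forms vanishing on the leaves of the regular part. It is a differential ideal, so $d$ descends to $\Omega^\bullet_\F$.

Let $g:X'\to X$ be a generically finite surjective morphism of projective manifolds, and let $\F'=g^{-1}\F$. Pull-back of forms induces a map $g^*\Omega^p_\F\to\Omega^p_{\F'}$. It is compatible with $d$ and is an isomorphism on a dense open set.

\begin{df}
A \emph{presentation} of $\F$ is a dominant rational map $\pi:X\dashrightarrow M$ to a projective manifold, together with a foliation $\HH$ on $M$ such that $\F=\pi^{-1}\HH$. The \emph{transcendental rank} of $\F$ is the least rank of $\HH$ in a presentation.
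\end{df}

The transcendental rank is the difference between the rank and the algebraic rank in the sense of \cite{ad}. We allow the fibers of $\pi$ to be disconnected. Thus $\pi\circ g$ and $\HH$ give a presentation of $g^{-1}\F$, and the transcendental rank does not increase under generically finite pull-back.

\begin{df}
The \emph{Kodaira dimension $\kappa_\F(L)$ of a line bundle $L$ along $\F$} is the maximum, over all $k\geq1$ with $H^0(X,L^k)\neq0$, of the generic rank of $d\phi_k|_\F$. Here $\phi_k$ is the rational map defined by $L^k$. If there is no such $k$ we set $\kappa_\F(L)=-\infty$.
\end{df}

For $\F=T_X$ this is the usual Kodaira dimension. If $L$ is big, then $\kappa_\F(L)$ is the rank of $\F$.

Suppose that $\pi$ is a morphism. Let $U\subset M$ be a dense Zariski open set over which $\pi$ is smooth and $\HH$ is regular. Over $U$ the foliation $\F$ is regular, and there is an exact sequence
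$$0\longrightarrow\pi^*\HH^\vee\longrightarrow\Omega^1_\F\longrightarrow\Omega^1_{X/M}\longrightarrow0.$$
It induces a decreasing filtration $\mathrm{Fil}^\bullet$ of $\Omega^p_\F$ with
\begin{equation}\label{egr}
\mathrm{gr}^j\,\Omega^p_\F\simeq\pi^*(\wedge^j\HH^\vee)\otimes\Omega^{p-j}_{X/M}.
\end{equation}

\subsection{Systems of Hodge bundles}\label{shodge}

Let $U$ be a smooth connected quasi-projective variety carrying a polarized variation of Hodge structure. Write $E=\bigoplus E^{p,q}$ for the associated graded holomorphic bundle, with its Hodge metric, and $\tau:E\to\Omega^1_U\otimes E$ for the Higgs field. We use the following standard facts.

\begin{enumerate}
\item[(H1)] We have $\tau_\xi\tau_\eta=\tau_\eta\tau_\xi$. Under the Hodge decomposition, the $(1,0)$-part of the flat connection $\nabla$ is $D'+\tau$ \cite{gr}.
\item[(H2)] For $e\in E$ we have $\langle\Theta_{\xi\bar\xi}\,e,e\rangle=|\tau_\xi e|^2-|\tau^*_\xi e|^2$ \cite{gr,sch}.
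\item[(H3)] A normal crossing compactification of $U$ gives a K\"ahler metric of Poincar\'e type on $U$, which is complete and has finite volume \cite{cg}. The norm of $\tau$ is bounded for this metric and the Hodge metric, by the Schwarz lemma for period maps \cite{gs,sch}.
\end{enumerate}

Let now $\pi:X\to M$ be a surjective morphism of projective manifolds, smooth over $U$, and let $\omega_X$ be a Hodge form on $X$. The Lefschetz decomposition writes $R^k\pi_*\C|_U$ as a direct sum of polarized variations. We normalize the polarizations so that the Hodge metric is the $L^2$ metric on harmonic forms. Here $E^{p,q}=R^q\pi_*\Omega^p_{X/M}$. Up to sign, $\tau$ is the connecting map of the extension of $\Omega^p_{X/M}$ by $\pi^*\Omega^1_M\otimes\Omega^{p-1}_{X/M}$ obtained as a quotient of $\Omega^p_X$ \cite{ka}.

\section{Closedness and vanishing}

We prove Theorem \ref{ti2} first, and then deduce the three parts of Theorem \ref{ti} in turn.

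\subsection{The pointwise theorem of the fixed part}

The kernel of a non-zero decomposable $k$-covector $\alpha$ is the subspace $\{\xi:\iota_\xi\alpha=0\}$, which has codimension $k$. For $k=0$ it is the whole space.

\begin{lem}\label{lb}
Let $(U,\omega)$ be a complete K\"ahler manifold of dimension $n$, let $V$ be a hermitian holomorphic bundle, and let $0\leq k<n$. Let $u$ be a square integrable holomorphic $V$-valued $k$-form. Assume that at each point where $u\neq0$ we can write $u=\alpha\otimes e$, with $\alpha$ decomposable and
\begin{equation}\label{eneg}
\langle\Theta_{\xi\bar\xi}\,e,e\rangle\leq0\qquad\text{for all }\xi\in\ker\alpha.
\end{equation}
Then $D'u=0$, and equality holds in \eqref{eneg}.
\end{lem}

\textbf{Proof.} Put $T=i^{k^2}\{u,u\}$. Since $\bar\partial u=0$, we have $\bar\partial T=(-1)^ki^{k^2}\{u,D'u\}$ and $\bar\partial D'u=\Theta u$. Therefore
\begin{equation}\label{eddb}
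\ddb T=i^{(k+1)^2}\{D'u,D'u\}-i^{k^2}\{u,i\Theta u\}.
\end{equation}
Set $\Phi=\omega^{n-k-1}/(n-k-1)!$. As $D'u$ has type $(k+1,0)$, the product of the first term with $\Phi$ is $|D'u|^2dV$. Write $R\,dV$ for the product of the second term, sign included, with $\Phi$.

The smooth function $R$ vanishes where $u=0$. Where $u=\alpha\otimes e\neq0$, the second term is $-\langle i\Theta e,e\rangle\wedge i^{k^2}\alpha\wedge\bar\alpha$. Choose an orthonormal coframe in which $\alpha$ is a multiple of the product of the first $k$ covectors. The last $n-k$ vectors $\xi_j$ of the dual frame span $\ker\alpha$, and
$$R=-|\alpha|^2\sum_{j>k}\langle\Theta_{\xi_j\bar\xi_j}e,e\rangle\geq0.$$

By completeness there are compactly supported smooth functions $\chi_\nu$ with values in $[0,1]$, converging pointwise to $1$, with $|d\chi_\nu|\leq1/\nu$. Since $\Phi$ is closed, Stokes' formula gives
\begin{align*}
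\int_U\chi_\nu^2\,(|D'u|^2+R)\,dV
&=-2\int_U\chi_\nu\,i\partial\chi_\nu\wedge\bar\partial T\wedge\Phi\\
&\leq\frac{C}{\nu}\int_U\chi_\nu\,|u|\,|D'u|\,dV\\
&\leq\frac12\int_U\chi_\nu^2|D'u|^2dV+\frac{C^2}{2\nu^2}\int_U|u|^2dV,
\end{align*}
with $C$ depending only on $n$. Letting $\nu\to\infty$ we obtain $D'u=0$ and $R=0$. A negative semi-definite hermitian form of trace zero vanishes, which gives equality in \eqref{eneg}. \hfill $\Box$\\

\noindent\textbf{Proof of Theorem \ref{ti2}.} Give $U$ the metric of (H3), and let $n=\dim U$. Put $\varphi=\tau s\in H^0(U,\Omega^1_U\otimes E)$, and let $k$ be its maximal rank as a map $T_U\to E$. If $k=n$ there is nothing to prove, so assume $k<n$. Consider the holomorphic forms
$$u_0=\wedge^k\varphi\in H^0(U,\Omega^k_U\otimes\wedge^kE),\qquad
u_1=u_0\otimes s\in H^0(U,\Omega^k_U\otimes\wedge^kE\otimes E),$$
with $u_0=1$ if $k=0$. They are bounded because $s$ and $\tau$ are bounded. They are square integrable because the volume is finite. Both vanish where $\varphi$ has rank less than $k$.

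Fix a point where the rank is $k$. Let $e_1,\dots,e_k$ be an orthonormal basis of the image of $\varphi$ there, and put $e=e_1\wedge\dots\wedge e_k$. Then $u_0=\alpha\otimes e$, where $\alpha$ is decomposable and $\ker\alpha=\ker\varphi$. Write $e_j=\tau_{\eta_j}s$. For $\xi\in\ker\varphi$, (H1) gives
$$\tau_\xi e_j=\tau_\xi\tau_{\eta_j}s=\tau_{\eta_j}\tau_\xi s=0.$$
So $\tau_\xi$ annihilates $s$ and all the $e_j$. By (H2),
\begin{align*}
\langle\Theta_{\xi\bar\xi}\,e,e\rangle&=-\sum_j|\tau_\xi^*e_j|^2\leq0,\\
\langle\Theta_{\xi\bar\xi}(e\otimes s),e\otimes s\rangle&=-|s|^2\sum_j|\tau_\xi^*e_j|^2-|\tau^*_\xi s|^2\leq0.
\end{align*}
Lemma \ref{lb} therefore applies to both $u_0$ and $u_1$.

Its equality statement for $u_1$ gives $\tau_\xi^*s=0$ when $s\neq0$ at our point, and this is trivial when $s=0$ there. From $D'u_0=0$, $D'u_1=0$ and the Leibniz rule we get $\alpha\wedge D's=0$. Contracting with $\xi\in\ker\alpha$ gives $D_\xi s=0$.

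Finally, near our point write $u_0=\alpha'\otimes e'$, where $e'$ is a holomorphic frame of $\det(\mathrm{im}\,\varphi)$ and $\alpha'$ is a holomorphic $k$-form. Pairing the equation $D'u_0=0$ with $e'$ gives $d\alpha'=\beta\wedge\alpha'$ for a smooth $(1,0)$-form $\beta$. Hence $\ker\alpha'=\ker\varphi$ is integrable. \hfill $\Box$

\begin{rmk}
Since $D'u_0=0$, the positive form $i^{k^2}\{u_0,u_0\}$ is closed. It is the invariant transverse measure for $\ker(\tau s)$ mentioned in the Introduction.
\end{rmk}

\subsection{Closedness}

The next proposition applies Theorem \ref{ti2} to foliations. The rank of $\HH$ is arbitrary.

\begin{prop}\label{pkey}
Let $\pi:X\to M$ be a surjective morphism of projective manifolds and let $\F=\pi^{-1}\HH$. Let $U\subset M$ be a dense Zariski open set over which $\pi$ is smooth and $\HH$ is regular. For $c\in H^q(X,\Omega^p_\F)$, let $s\in H^0(U,E^{p,q})$ be the section obtained by restricting $c$ to the fibers. Then
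$$\tau_\xi s=0\quad\text{and}\quad D_\xi s=0\qquad\text{for all }\xi\in\HH|_U.$$
\end{prop}

\textbf{Proof.} Over $U$, the extension
$$0\longrightarrow\pi^*\HH^\vee\otimes\Omega^{p-1}_{X/M}\longrightarrow\Omega^p_\F/\mathrm{Fil}^2\longrightarrow\Omega^p_{X/M}\longrightarrow0$$
is the push-out along $\Omega^1_M\to\HH^\vee$ of the extension which defines $\tau$. Its connecting map is therefore, up to sign, the restriction of $\tau$ to $\HH$. The class $c$ lifts $s$ to $R^q\pi_*$ of the middle term. Thus $\tau_\xi s=0$ for $\xi\in\HH$.

We now show that $s$ is bounded. Represent $c$ by a \v Cech cocycle for a finite affine cover $(X_j)$ of $X$. The intersections are affine and $\Omega^p_X\to\Omega^p_\F$ is surjective. So the components of the cocycle lift to regular $p$-forms $\tilde c_{j_0\dots j_q}$. Let $(\rho_j)$ be a smooth partition of unity subordinate to the cover. Then
$$\hat c=\sum_{j_0,\dots,j_q}\rho_{j_0}\,\bar\partial\rho_{j_1}\wedge\dots\wedge\bar\partial\rho_{j_q}\wedge\tilde c_{j_0\dots j_q}$$
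is a smooth form on the compact manifold $X$.

For $b\in U$ the fiber $X_b$ lies in the regular locus of $\F$ and is tangent to $\F$. The forms $\tilde c_{j_0\dots j_q}$ therefore restrict to a cocycle on $X_b$, and $\hat c|_{X_b}$ is a Dolbeault representative of $\pm s(b)$. The harmonic representative has the least $L^2$ norm, so
$$|s(b)|^2\leq\sup_X|\hat c|^2\cdot\mathrm{vol}(X_b).$$
The right-hand side is independent of $b$.

Theorem \ref{ti2} now gives $D_\xi s=0$ for $\xi\in\HH$ on the dense open set where $\tau s$ has maximal rank. By continuity this holds on all of $U$. \hfill $\Box$

\begin{thm}\label{tcl}
Let $\F$ be a foliation of transcendental rank at most one on a projective manifold $X$. Then every $\theta\in H^0(X,\Omega^p_\F)$ satisfies $d\theta=0$.
\end{thm}

\textbf{Proof.} Since $\Omega^{p+1}_\F$ is torsion free, it is enough to prove the equation on a dense open set. After blowing up $X$, we may assume that $\F=\pi^{-1}\HH$, with $\pi$ a morphism and $\HH$ of rank at most one. Take $U$ as in Proposition \ref{pkey}. The restriction of $\theta$ to each fiber over $U$ is closed, because the fiber is projective. This finishes the proof if $\HH=0$.

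Otherwise, let $\Delta\subset U$ be a small disc in a leaf of $\HH$, with coordinate $t$, and put $W=\pi^{-1}(\Delta)$. Then $\theta$ restricts to a holomorphic $p$-form $\theta_W$ on $W$, and $d\theta_W$ vanishes on the fibers. By the exact sequence
$$0\longrightarrow\Omega^p_{W/\Delta}\xrightarrow{\ dt\wedge\ }\Omega^{p+1}_W\longrightarrow\Omega^{p+1}_{W/\Delta}\longrightarrow0,$$
we have $d\theta_W=dt\wedge\eta$ for a unique holomorphic relative $p$-form $\eta$.

Let $s$ be the section of $E^{p,0}$ defined by $\theta$. By Cartan's formula, $\nabla_{\partial/\partial t}s$ is the de Rham class of $\eta|_{X_t}$. By (H1) and Proposition \ref{pkey},
$$\nabla_{\partial/\partial t}s=D_{\partial/\partial t}s+\tau_{\partial/\partial t}s=0.$$
A holomorphic form on a compact K\"ahler manifold whose class is zero vanishes. So $\eta=0$ and $d\theta_W=0$. The manifolds $W$ have tangent bundle $\F|_W$ and cover $\pi^{-1}(U)$, hence $d\theta=0$. \hfill $\Box$

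\subsection{Bogomolov--Sommese vanishing}

\begin{thm}\label{tbs}
Let $\F$ be a foliation of transcendental rank at most one on a projective manifold $X$, and let $L$ be a line bundle. If $H^0(X,\Omega^p_\F\otimes L^{-1})\neq0$, then $\kappa_\F(L)\leq p$.
\end{thm}

\textbf{Proof.} Let $\theta$ be a non-zero section, and suppose that $\kappa_\F(L)>p$. Then for some $k$ there are $t_0,\dots,t_{p+1}\in H^0(X,L^k)$ such that the $p+1$ functions $f_j=t_j/t_0$, $j\geq1$, have generically independent differentials along $\F$.

The equations $a_j^k=t_j$ define a finite cover of $X$ inside the total space of $L^{\oplus(p+2)}$. Resolve an irreducible component of it which dominates $X$. This gives a generically finite surjection $g:X'\to X$ and sections $a_j\in H^0(X',g^*L)$ with $a_j^k=g^*t_j$.

The foliation $\F'=g^{-1}\F$ has transcendental rank at most one. By Theorem \ref{tcl}, the forms $\theta_j=a_j\,g^*\theta\in H^0(X',\Omega^p_{\F'})$ are closed. Put $h_j=a_j/a_0$, so that $\theta_j=h_j\theta_0$. Differentiating along $\F'$ gives
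$$dh_j\wedge\theta_0=0\qquad(1\leq j\leq p+1).$$
The covectors $dh_j$ are generically independent along $\F'$, since $h_j^k=g^*f_j$. But a non-zero $p$-covector is annihilated by at most $p$ independent covectors. This is a contradiction. \hfill $\Box$\\

For foliations of any transcendental rank we deduce the following.

\begin{cor}\label{cbig}
Let $\F=\pi^{-1}\HH$ be a presentation with $\HH\neq0$, and let $m=\dim X-\dim M$. If $L$ is big, then $H^0(X,\Omega^p_\F\otimes L^{-1})=0$ for all $p\leq m$.
\end{cor}

\textbf{Proof.} We may assume that $\pi$ is a morphism. Let $\theta$ be a non-zero section, and let $j$ be maximal such that $\theta$ lies in $\mathrm{Fil}^j\otimes L^{-1}$ over $U$. By \eqref{egr}, some component $Y$ of a general fiber has $H^0(Y,\Omega^{p-j}_Y\otimes L^{-1})\neq0$. Since $L|_Y$ is big, Bogomolov's theorem gives $p-j\geq m$. So $j=0$ and $p=m$.

Choose a saturated subsheaf $\HH_1\subset\HH$ of rank one. It is a foliation, and $\F_1=\pi^{-1}\HH_1$ has rank $m+1$. As $j=0$, the image of $\theta$ in $\Omega^m_{\F_1}\otimes L^{-1}$ is non-zero. But $\kappa_{\F_1}(L)=m+1$, contrary to Theorem \ref{tbs}. \hfill $\Box$

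\subsection{Akizuki--Nakano vanishing}

When $\HH$ has rank one, the next statement is part (3) of Theorem \ref{ti}.

\begin{thm}\label{tan}
Let $\pi:X\to M$ be a smooth morphism of projective manifolds with connected fibers of dimension $m$. Let $\HH\neq0$ be a regular foliation on $M$, let $\F=\pi^{-1}\HH$, and let $A$ be ample on $X$. Then
$$H^q(X,\Omega^p_\F\otimes A^{-1})=0\qquad\text{for }p+q\leq m.$$
\end{thm}

\textbf{Proof.} For $m=0$ this says that $H^0(X,A^{-1})=0$. So assume $m\geq1$, and let $c\in H^q(X,\Omega^p_\F\otimes A^{-1})$.

\smallskip
\textit{Step 1: reduction to a general fiber.} By the Akizuki--Nakano theorem,
\begin{equation}\label{ean}
H^{q'}(X_b,\Omega^{p'}_{X_b}\otimes A^{-1})=0\qquad\text{for all }b\in M\text{ and }p'+q'<m.
\end{equation}
The corresponding direct images vanish. By \eqref{egr} and the Leray spectral sequence, $H^q(X,\mathrm{Fil}^1\otimes A^{-1})=0$, and we obtain an injection
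$$H^q(X,\Omega^p_\F\otimes A^{-1})\hookrightarrow H^0(M,\mathcal R),\qquad\mathcal R=R^q\pi_*(\Omega^p_{X/M}\otimes A^{-1}).$$
By \eqref{ean} and base change, $R\pi_*(\Omega^p_{X/M}\otimes A^{-1})$ is locally represented by a complex of free modules starting in degree $q$. Hence $\mathcal R$ is torsion free. It is thus enough to show that the restriction $c_b\in H^q(X_b,\Omega^p_{X_b}\otimes A^{-1})$ is zero for general $b$.

\smallskip
\textit{Step 2: a cyclic cover.} Choose a very ample line bundle $B$ on $M$, with sections $\sigma_0,\sigma_1$ such that $f=\sigma_1/\sigma_0$ is not constant along $\HH$. Choose $k\geq2$ such that $A^k\otimes\pi^*B^{-1}$ is very ample, and a section $t$ of this bundle with smooth zero divisor $Z$.

Let $M'\to M$ be a generically finite surjection from a projective manifold on which $f$ has a rational $k$-th root $h$. Over $X\times_MM'$ consider the cover defined in the total space of $A$ by
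$$a_0^k=t\,\sigma_0.$$
Over a dense open subset of $M'$ this cover is smooth. Its fiber at a point above $b\in M$ is the connected cyclic cover $\gamma:Y_b\to X_b$ of degree $k$ branched along the smooth divisor $Z_b$. Let $X'$ be a resolution of the closure of this smooth part which leaves that part unchanged.

We obtain morphisms $g:X'\to X$ and $\pi':X'\to M'$. The foliation $\F'=g^{-1}\F$ equals $\pi'^{-1}\HH'$, where $\HH'$ is the pull-back of $\HH$ to $M'$. The rational section $a_1=ha_0$ of $g^*A$ satisfies $a_1^k=t\,\sigma_1$, so it is regular.

\smallskip
\textit{Step 3: two parallel sections.} The classes $a_0\,g^*c$ and $a_1\,g^*c$ belong to $H^q(X',\Omega^p_{\F'})$. They define sections $s$ and $hs$ of the Hodge bundle $E^{p,q}$ of $\pi'$ over a dense open subset of $M'$. By Proposition \ref{pkey}, for $\xi\in\HH'$ we have
$$0=D_\xi(hs)-h\,D_\xi s=\xi(h)\,s.$$
Since $h$ is not constant along $\HH'$, we get $s=0$. In other words, $a_0\,\gamma^*c_b=0$ in $H^q(Y_b,\Omega^p_{Y_b})$ for general $b$.

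\smallskip
\textit{Step 4: injectivity.} By \cite[Lemma 3.16],
$$\gamma_*\Omega^p_{Y_b}=\Omega^p_{X_b}\oplus\bigoplus_{j=1}^{k-1}\Omega^p_{X_b}(\log Z_b)\otimes A^{-j}.$$
Here the map $a_0\gamma^*$ is the inclusion of $\Omega^p_{X_b}\otimes A^{-1}$ into the summand $j=1$. The cokernel of this inclusion is $\Omega^{p-1}_{Z_b}\otimes A^{-1}$. As $(p-1)+(q-1)<m-1=\dim Z_b$, the Akizuki--Nakano theorem gives
$$H^{q-1}(Z_b,\Omega^{p-1}_{Z_b}\otimes A^{-1})=0.$$
So $a_0\gamma^*$ is injective on $H^q$, and $c_b=0$. \hfill $\Box$

\section{Examples and applications}

We give two consequences of the results above, followed by two examples which show their limits.

\subsection{Rank two foliations and periods}

\begin{cor}\label{ctwo}
Let $\F$ be a foliation of rank two on a projective manifold, and assume that $K_\F$ is not pseudo-effective. Then all global sections of $\Omega^1_\F$ are closed, and every line bundle $L\subset\Omega^1_\F$ has $\kappa_\F(L)\leq1$.
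\end{cor}

\textbf{Proof.} By the theorem of Campana and P\u aun \cite{cp}, $\F$ contains a non-zero foliation with algebraic leaves. So its algebraic rank is positive, and its transcendental rank is at most one. Theorems \ref{tcl} and \ref{tbs} apply. \hfill $\Box$

\begin{cor}\label{cper}
Let $\pi:X\to M$ be a smooth morphism of projective manifolds, and let $s\in H^0(X,\Omega^p_{X/M})$. Then the local period map
$$b\longmapsto[s|_{X_b}]\in H^p(X_{b_0},\C)$$
has rank at most $h^{p-1,1}(X_{b_0})$. For a family of curves of genus $g$, or of abelian varieties of dimension $g$, and $p=1$, the rank is at most $g$.
\end{cor}

\textbf{Proof.} The differential of the period map is $\nabla s=D's+\tau s$. The section $s$ is bounded since $M$ is compact. By Theorem \ref{ti2}, $\nabla s$ vanishes on $\ker(\tau s)$ at a general point. Its generic rank is therefore at most that of $\tau s$, which takes values in $E^{p-1,1}$. \hfill $\Box$

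\subsection{The role of the hypotheses}

\noindent\textbf{Reflexive forms.} For singular foliations, $\Omega^p_\F$ cannot be replaced by its double dual, even when the leaves are algebraic. The following example is classical. Let the affine group of the line act on the space $\PP^3$ of binary cubics. Its Lie algebra has a basis $v_1,v_2$ with $[v_1,v_2]=v_2$. The orbits of dimension less than two consist of cubics with at most one distinct finite root, and these form finitely many curves. So the foliation by orbits is $\F=\OO v_1\oplus\OO v_2$. The dual frame of $\F^\vee$ satisfies $d\theta_2=-\theta_1\wedge\theta_2\neq0$.

\medskip
\noindent\textbf{Positivity along the leaves.} Let $\F$ be regular. Call $L$ \emph{positive along $\F$} if it has a smooth metric whose curvature is positive definite on $\F$. For $q=0$ this weaker condition is enough in Theorem \ref{tan}.

\begin{prop}\label{pleaf}
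Let $\pi$, $\HH$ and $\F$ be as in Theorem \ref{tan}, and let $L$ be positive along $\F$. Then $H^0(X,\Omega^p_\F\otimes L^{-1})=0$ for $p\leq m$.
\end{prop}

\textbf{Proof.} The bundle $L$ is ample on the fibers. By \eqref{egr} and \eqref{ean}, a non-zero section $\theta$ must have $p=m$ and non-zero restriction to some fiber. The smooth function
$$v(b)=\int_{X_b}i^{m^2}\{\theta,\theta\}$$
then has a positive maximum at some point $b_0\in M$. Let $\Delta$ be a disc through $b_0$ tangent to $\HH$. Apply \eqref{eddb} on $\pi^{-1}(\Delta)$ and integrate along the fibers. This gives
$$\ddb(v|_\Delta)\geq\pi_*\big(i\Theta_L\wedge i^{m^2}\{\theta,\theta\}\big).$$
The right-hand side is strictly positive at $b_0$, which is impossible at a maximum. \hfill $\Box$\\

For $\HH$ of rank one this is the full range $p<r$. The full range fails when $\HH$ has rank two.

\begin{prop}\label{pball}
There are a projective fourfold $X$, a regular foliation $\F$ of rank two, and a line bundle $L$ positive along $\F$, such that $H^0(X,\Omega^1_\F\otimes L^{-1})\neq0$.
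\end{prop}

\textbf{Proof.} Give $\C^3$ the hermitian form $\langle z,z\rangle=-|z_0|^2+|z_1|^2+|z_2|^2$, and let $\mathbb B\subset\PP^2$ be the ball of negative lines. Choose a torsion free cocompact lattice $\Gamma\subset\mathrm{SU}(2,1)$ \cite{bor}, and put
$$X=\Gamma\backslash(\mathbb B\times\PP^2).$$
This is the projectivization of a vector bundle on the projective surface $\Gamma\backslash\mathbb B$, so it is projective. Let $\F$ be the foliation whose leaves are the images of the sets $\mathbb B\times\{[x]\}$. Let $L$ be the descent of $\OO(-2)\boxtimes\OO(-1)$. The invariant expression $\det(z,dz,x)$ is a non-zero section of $\Omega^1_\F\otimes L^{-1}$.

To define a metric on $L$, set
$$u=\frac{|\langle z,x\rangle|^2}{-\langle z,z\rangle},\qquad c=\langle x,x\rangle,\qquad N=(u^2+4c^2)^{1/2}.$$
If $u=0$ then $x\in z^\perp$, so $c>0$. Hence $N$ is smooth and positive, and
$$|z\otimes z\otimes x|^2=\langle z,z\rangle^2\,N$$
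is an invariant metric on $L$. Write $z=(1,w)$ and $\omega=-\ddb\log(1-|w|^2)$. On a leaf $x$ is fixed, and the curvature of $L$ is $2\omega-\ddb\log N$.

On the part of the leaf where $u\neq0$ we have
$$\ddb\log u=\omega,\qquad|\partial\log u|^2_\omega=1+c/u.$$
By invariance it suffices to check the second identity at $w=0$. There $u=|x_0|^2$ and $|\partial u|^2=|x_0|^2(|x_1|^2+|x_2|^2)$, as required. Put $y=u^2/N^2\in(0,1]$, so that $|c|/u=\frac12\sqrt{(1-y)/y}$. Then
\begin{align*}
\ddb\log N&=y\,\omega+2y(1-y)\,i\partial\log u\wedge\bar\partial\log u\\
&\leq\Big(y+2y(1-y)+(1-y)\sqrt{y(1-y)}\Big)\,\omega
\ \leq\ \Big(\frac98+\frac12\Big)\,\omega.
\end{align*}
By continuity the bound holds on the whole leaf. The curvature of $L$ along $\F$ is therefore at least $\frac38\,\omega$. \hfill $\Box$

\begin{rmk}
In this example $L$ restricts to $\OO(-1)$ on the planes transverse to $\F$. So it is not a counterexample to Theorem \ref{ti} with the hypothesis on the transcendental rank removed. Whether that hypothesis can be removed remains open.
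\end{rmk}

\begin{thebibliography}{DPPT}

\bibitem[AN]{an} Y. Akizuki, S. Nakano, \emph{Note on Kodaira--Spencer's proof of Lefschetz theorems}, Proc. Japan Acad. 30 (1954).

\bibitem[AD]{ad} C. Araujo, S. Druel, \emph{Characterization of generic projective space bundles and algebraicity of foliations}, Comment. Math. Helv. 94 (2019).

\bibitem[BPW]{bpw} B. Berndtsson, M. P\u aun, X. Wang, \emph{Algebraic fiber spaces and curvature of higher direct images}, J. Inst. Math. Jussieu 21 (2022).

\bibitem[Bog]{bog} F. Bogomolov, \emph{Holomorphic tensors and vector bundles on projective varieties}, Izv. Akad. Nauk SSSR Ser. Mat. 42 (1978).

\bibitem[Bor]{bor} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963).

\bibitem[Bru]{bru} Y. Brunebarbe, \emph{Symmetric differentials and variations of Hodge structures}, J. Reine Angew. Math. 743 (2018).

\bibitem[CP]{cp} F. Campana, M. P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019).

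\bibitem[CG]{cg} M. Cornalba, P. Griffiths, \emph{Analytic cycles and vector bundles on non-compact algebraic varieties}, Invent. Math. 28 (1975).

\bibitem[Dem]{dem} J.-P. Demailly, \emph{On the Frobenius integrability of certain holomorphic $p$-forms}, in Complex Geometry (G\"ottingen, 2000), Springer, 2002.

\bibitem[DPPT]{dppt} S. Druel, J. V. Pereira, B. Pym, F. Touzet, \emph{Bondal's conjecture in dimension five}, arXiv:2606.03424.

\bibitem[EV]{ev} H. Esnault, E. Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar 20, Birkh\"auser, 1992.

\bibitem[EK]{ek} E. Esteves, S. Kleiman, \emph{Bounding solutions of Pfaff equations}, Comm. Algebra 31 (2003).

\bibitem[Gr]{gr} P. Griffiths, \emph{Periods of integrals on algebraic manifolds, III}, Publ. Math. IH\'ES 38 (1970).

\bibitem[GS]{gs} P. Griffiths, W. Schmid, \emph{Locally homogeneous complex manifolds}, Acta Math. 123 (1969).

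\bibitem[Ka]{ka} N. Katz, \emph{Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration)}, Invent. Math. 18 (1972).

\bibitem[Sch]{sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem[Su]{su} D. Sullivan, \emph{Cycles for the dynamical study of foliated manifolds and complex manifolds}, Invent. Math. 36 (1976).

\bibitem[VZ]{vz} E. Viehweg, K. Zuo, \emph{On the isotriviality of families of projective manifolds over curves}, J. Algebraic Geom. 10 (2001).

\bibitem[Zuo]{zuo} K. Zuo, \emph{On the negativity of kernels of Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. 4 (2000).

\end{thebibliography}

\end{document}
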